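\documentclass{amsart}
\usepackage{amssymb,array}

\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{specthm}{Theorem}
\renewcommand{\thespecthm}{\Alph{specthm}}
\newtheorem{speccor}[specthm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{S}
\newcommand{\g}{\mathfrak{g}}
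\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\gb}{\bar{\mathfrak{g}}}
\newcommand{\gt}{\tilde{\mathfrak{g}}}
\newcommand{\Gb}{\bar{G}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\en}[3]{\mbox{$#1{:}\ #2\to#3$}}

\begin{document}

\title[Generically free actions on Grassmannians]{Generically free actions on Grassmannians\\ of irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a faithful irreducible representation of a simple algebraic group $G$ in prime characteristic. Garibaldi and Guralnick determined when a generic vector of $V$ has zero stabilizer in $\Lie(G)$. We determine, for every $d$ and every characteristic, when a generic $d$-dimensional subspace of $V$ has zero stabilizer in the Lie algebra of the adjoint group. The case $d=1$ sharpens their theorem. The main new tool is a bound on the dimension of the rank loci in an invariant space of matrices. It also shows that any irreducible linear algebraic group, simple or not, acts generically freely as a group scheme once $\dim V>2\dim G$. The constant $2$ is optimal.
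\end{abstract}

\maketitle

Let $G$ be a simple algebraic group over an algebraically closed field $k$, and let $V$ be a faithful irreducible representation of $G$. When does a point in general position have trivial stabilizer? For $k=\C$ the answer is classical, even for semisimple groups, see \cite{AVE}, \cite{El}, and \cite{Popov}. In prime characteristic a stabilizer need not be smooth, so the question has two halves, one about its $k$-points and one about its Lie algebra.

Guralnick and Lawther \cite{GL} settled the first half, both for $V$ and for every Grassmannian $\Gr_d(V)$. Garibaldi and Guralnick settled the second half for $V$: with a short list of exceptions, $\g:=\Lie(G)$ acts generically freely on $V$ exactly when $\dim V>\dim G$, see \cite[Th.~A]{GG2} and, for special characteristics, \cite{GG3}. For Grassmannians the second half appears to have remained open. For example, it is pointed out in \cite[Rmk.~5.4]{BdGG} as the missing step for $\PGL_6$ acting on $\Gr_4(\wedge^2k^6)$. We settle it here in general. The group that acts faithfully on $\Gr_d(V)$ is the adjoint group $\Gb$, and by duality we may assume $d\le\frac12\dim V$.

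\begin{specthm}\label{MT}
Let $V$ be a faithful irreducible representation of a simple algebraic group $G$ over an algebraically closed field of characteristic $p>0$, and let $1\le d\le\frac12\dim V$. Then $\Lie(\Gb)$ acts generically freely on $\Gr_d(V)$ if and only if $\dim\Gr_d(V)\ge\dim G$ and $(G,V,d,p)$ does not occur in Table \ref{exceptions}.
\end{specthm}

\begin{table}[htbp]
\small
\begin{tabular}{ccrc||ccccc}
\multicolumn{4}{c||}{$d=1$}&\multicolumn{5}{c}{$d\ge2$}\\
$G$&high weight&$\dim V$&$p$&$G$&high weight&$\dim V$&$d$&$p$\\ \hline\hline
$A_3$&$\omega_2+p^e\omega_1$&24&any&$A_1$&$(1+p^e)\omega_1$&4&2&any\\
$A_7$&$\omega_4$&70&2&$A_2$&$\omega_1+\omega_2$&7&2&3\\
$A_8$&$\omega_3$&84&3&$A_2$&$2\omega_1$&6&3&3\\
$C_2$&$\omega_1+\omega_2$&12&5&$A_4$&$\omega_2$&10&5&5\\
$C_4$&$\omega_3$&40&3&$A_5$&$\omega_2$&15&3&any\\
$D_8$&$\omega_8$&128&2&$A_5$&$\omega_3$&20&2&any\\
&&&&$B_4$&$\omega_4$&16&3&2\\
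&&&&$B_5$&$\omega_5$&32&2&2\\
&&&&$C_3$&$\omega_2$&13 or 14&2&any\\
&&&&$D_5$&$\omega_5$&16&4&2
\end{tabular}
\medskip
\caption{The exceptions in Theorem \ref{MT}, up to graph automorphism. Weights are numbered as in Bourbaki, and $e\ge1$.}\label{exceptions}
\end{table}

The exceptions in the theorem of Garibaldi and Guralnick are those on the left side of Table \ref{exceptions}, other than type $A_3$ with $p^e=2$. So, apart from that one representation, Theorem \ref{MT} upgrades their conclusion from a generic vector to a generic line. Our proof for $d=1$ uses their theorem; the proof for $d\ge2$ does not.

Together with the tables of \cite{GL}, Theorem \ref{MT} determines when the stabilizer of a generic subspace is the trivial group scheme. This is so for $\Gr_4(\wedge^2k^6)$ in every characteristic. The answer cannot be read off from $k$-points alone. For $\PGL_3$ acting on the planes in its $7$-dimensional module in characteristic $3$, the generic stabilizer has only one $k$-point \cite[Table 1.4]{GL}, but we show that it contains $\mu_3$.

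The first step of the proof needs no hypothesis on the structure of the group, which may be non-simple or disconnected.

\begin{specthm}\label{twice}
Let $G$ be an algebraic subgroup of $\GL(V)$ that acts irreducibly on $V$, in any characteristic, and let $\Gb$ be its image in $\PGL(V)$.
\begin{enumerate}
\item If $\dim V>2\dim G$, then $G$ acts generically freely on $V$.
\item Let $0<d<\dim V$. If $\dim\Gr_d(V)\ge2\dim\Gb$, then $\Lie(\Gb)$ acts generically freely on $\Gr_d(V)$. If $\dim\Gr_d(V)>2\dim\Gb+2$, then so does $\Gb$.
\end{enumerate}
\end{specthm}

\begin{speccor}\label{reducible}
Let $V$ be a faithful representation of a simple group $G$. If the composition factors of $V$ whose scheme-theoretic kernel is central have total dimension greater than $2\dim G$, then $G$ acts generically freely on $V$.
\end{speccor}

The constant 2 cannot be lowered in Theorem \ref{twice}(1), even for semisimple groups, or in Corollary \ref{reducible}; see Example \ref{sharp}. In prime characteristic, the closest earlier results concern simple groups: \cite{BGG} for $k$-points, and \cite[Th.~A]{GG1} for Lie algebras. The bounds in the latter range from $2\dim G$ to almost $5\dim G$ depending on the type, and they exclude special characteristics. (Those papers measure the size of a reducible module differently, so Corollary \ref{reducible} does not contain their results.)

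Both of those papers bound fixed spaces by generating with conjugates. We use Kempf's theorem on instability instead (Section \ref{rank.sec}), and deduce Theorem \ref{twice} in Sections \ref{sub.sec} and \ref{twice.sec} by a dimension count of the kind that goes back to \cite{AP}. Section \ref{crit.sec} gives a finer criterion for simple groups, and Section \ref{not.sec} verifies the new entries of Table \ref{exceptions}. Sections \ref{power.sec}--\ref{exc.sec} treat small representations. The proof of Theorem \ref{MT} is completed in Sections \ref{lines.sec} and \ref{final.sec}. We quote published tables, but make no new computer calculations.

\subsection*{Notation}
Algebraic groups are smooth and affine. A representation is \emph{faithful} if its kernel is the trivial group scheme. A property holds for \emph{generic} points if it holds on a dense open set. A group (resp.\ Lie algebra) acts \emph{generically freely} if the stabilizer of a generic point is the trivial group scheme (resp.\ zero). We write $L(\la)$ for the irreducible module with highest weight $\la$. The characteristic is \emph{special} if it is $2$ and $G$ has type $B$, $C$, or $F_4$, or if it is $3$ and $G$ has type $G_2$.

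Given $G\subseteq\GL(V)$, we put
\[
n:=\dim V,\qquad m:=\dim\Gb,\qquad H:=\Gm\cdot G,\qquad \h:=\Lie(H)\subseteq\End(V).
\]
Thus $\dim\h=m+1$ and $\gb:=\Lie(\Gb)=\h/k$. The stabilizer in $\gb$ of a subspace $W$ is $\h_W/k$, where $\h_W:=\{x\in\h\mid xW\subseteq W\}$. We write $x^G$ for the conjugacy class of $x$, and call $x$ \emph{toral} if $x^p=x$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rank loci in invariant spaces of matrices}\label{rank.sec}

In this section, $G\subseteq\GL(V)$ is any algebraic group acting irreducibly, and $\fa$ is a subspace of $\End(V)$ stable under conjugation by $G$.

\begin{prop}\label{kempf}
For subspaces $A,B$ of $V$, define subspaces of $\End(V)$ by
\[
F^1:=\{y\mid yA\subseteq B\},\qquad F^2:=\{y\mid yA=0,\ yV\subseteq B\}.
\]
Then
\[
\dim(\fa\cap F^1)+\dim(\fa\cap F^2)\le\frac{\codim A+\dim B}{n}\,\dim\fa.
\]
\end{prop}

\begin{proof}
The group $\SL(V)\times\SL(V)$ acts on $\End(V)=V\ot V^*$. Put $r:=\dim\fa$, and let $w$ span the line $\wedge^r\fa$ in $\wedge^r\End(V)$. Suppose that $0$ lies in the closure of the orbit of $w$. Kempf \cite[\S3]{Kempf} then attaches to $w$, equivariantly, a proper parabolic subgroup that depends only on the line $kw$. It therefore contains every element stabilizing that line, including $(g,g)$ for all $g\in H(k)\cap\SL(V)$. This contradicts the irreducibility of $V$. Hence $w$ is semistable.

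Grade $V$ and $V^*$ in degrees $0$ and $1$, with degree $1$ parts $B$ and $A^\perp$. Then $F^j$ is the part of $V\ot V^*$ of degree $\ge j$. Using a basis of $\fa$ adapted to this filtration, we see that the lowest nonzero component of $w$ has degree $\dim(\fa\cap F^1)+\dim(\fa\cap F^2)$.

Let $t\in\Gm$ act in degree $j$ by $t^{nj-\dim B}$ on $V$ and by $t^{nj-\codim A}$ on $V^*$. This defines a cocharacter of $\SL(V)\times\SL(V)$, whose weight on the degree $j$ part of $\wedge^r\End(V)$ is $nj-r(\codim A+\dim B)$. As $w$ is semistable, its lowest component has weight $\le0$.
\end{proof}

\begin{cor}\label{loci}
For $s>0$ we have
\begin{align*}
\dim\{x\in\fa\mid\rank x=s\}&\le\frac{2s}{n}\dim\fa-1,\\
\dim\{g\in G\mid\rank(g-1)=s\}&\le\frac{2s}{n}\dim G.
\end{align*}
\end{cor}

\begin{proof}
The tangent space at $x$ to the variety of all matrices of rank $s$ is $F^1$ for $A=\ker x$ and $B=\im x$. Since $x$ is a nonzero element of $\fa\cap F^2$, the first inequality follows. For the second, take $A=\ker(g-1)$ and $B=\im(g-1)$. A tangent vector to the locus at $g$ has the form $yg$ with $y\in\g$ and $ygA\subseteq B$. As $gA=A$, this says $y\in\g\cap F^1$. Apply the proposition with $\fa=\g$.
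\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariant subspaces of a linear map}\label{sub.sec}

Let $x\in\End(V)$. For each $c\in k$ and $j\ge1$, count the Jordan blocks of $x$ with eigenvalue $c$ and size at least $j$. In decreasing order, these numbers form a partition $n_1\ge n_2\ge\cdots$ of $n$. Put
\[
s_j=s_j(x):=n-n_1-\cdots-n_j,\qquad s=s(x):=s_1=\min_{c\in k}\rank(x-c).
\]
If $x$ is nilpotent, then $s_j=\rank x^j$. In general
\begin{equation}\label{sj}
s_j\ge\max\{0,\ js-(j-1)n\}.
\end{equation}
Define $c_d(x)$ to be the minimum of
\begin{equation}\label{form}
\sum_{i\ne j}a_ib_j=d(n-d)-\sum_ia_ib_i
\end{equation}
over all nonnegative integers with $a_i+b_i=n_i$ and $\sum a_i=d$. Write $\Gr_d(V)^x$ for the variety of $x$-stable $d$-dimensional subspaces. Statements like (1) and (2) below also underlie the treatment of Grassmannians in \cite{GL}.

\begin{lem}\label{cd}
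In this notation:
\begin{enumerate}
\item $\codim\Gr_d(V)^x\ge c_d(x)$.
\item $c_{d-1}(x)\le c_d(x)$ for $1\le d\le n/2$.
\item $c_d(x)\ge d(n-d)s/n$.
\item We have
\begin{align*}
c_2(x)&\ge\min\{2s,\ n+s_2-2\},\\
c_3(x)&\ge\min\{3s,\ n+s+s_2-4,\ 2n+s_3-6\},\\
c_4(x)&\ge\min\{4s,\ n+2s+s_2-6,\ 2n+2s_2-8,\\
&\hspace{4.3em}2n+s+s_3-10,\ 3n+s_4-12\}.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
(1): The $k[x]$-submodules $M$ of $V$ fall into finitely many isomorphism types. Counting the Jordan blocks of $M$ as above gives numbers $a_i\le n_i$. The submodules isomorphic to $M$ form a variety of dimension
\[
\dim\Hom_{k[x]}(M,V)-\dim\End_{k[x]}(M)=\sum a_i(n_i-a_i).
\]

(2): Moving one unit from $a_i$ to $b_i$ changes \eqref{form} by $(b_i-a_i)-(n-2d)$. The numbers $b_i-a_i$ with $a_i>0$ have sum at most $n-2d$, which is nonnegative. So one of them is at most $n-2d$.

(3): Put $\alpha_i=a_i/d$, $\beta_i=b_i/(n-d)$, and $\theta=d/n$, so that $n_i/n=\theta\alpha_i+(1-\theta)\beta_i$. Averaging these numbers with weights $(1-\theta)\alpha_i+\theta\beta_i$ gives
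\[
n_1/n\ge\sum\alpha_i\beta_i+\theta(1-\theta)\sum(\alpha_i-\beta_i)^2\ge\sum\alpha_i\beta_i,
\]
whereas \eqref{form} equals $d(n-d)(1-\sum\alpha_i\beta_i)$.

(4): Rewrite \eqref{form} as $\sum a_i(n-n_i)+\sum a_i^2-d^2$. This does not increase when the $a_i$ are put in decreasing order. The listed terms are its values at the partitions of $d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorem \ref{twice} and Corollary \ref{reducible}}\label{twice.sec}

A group scheme of finite type over $k$ is trivial if it has one $k$-point and zero Lie algebra.

\begin{proof}[Proof of Theorem \ref{twice}]
(1): Fix $s>0$. By Corollary \ref{loci}, the pairs $(g,v)$ with $\rank(g-1)=s$ and $gv=v$ form a variety of dimension at most $\frac{2s}{n}\dim G+n-s<n$, so they do not dominate $V$. The same holds for the pairs $(x,v)\in\g\times V$ with $\rank x=s$ and $xv=0$.

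(2): Put $X:=\Gr_d(V)$. If $\h_W\ne k$, then $\h_W$ contains an $x$ with $\rank x=s(x)=s$ for some $0<s<n$. By Corollary \ref{loci} and Lemma \ref{cd}(1),(3), such pairs $(kx,W)$ form a subset of $\PP(\h)\times X$ of dimension at most
\[
\frac{2s}{n}(m+1)-2+\dim X-\frac sn\dim X.
\]
This is less than $\dim X$ if $\dim X\ge2m$. Similarly, a nonscalar $g\in H(k)$ can be scaled so that $\rank(g-1)=s(g)$. The resulting pairs $(g,W)$ obey the same bound without the term $-2$, and that is less than $\dim X$ if $\dim X>2m+2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{reducible}]
Let $U_1,\ldots,U_r$ be the composition factors in question. Divide the elements $g\ne1$ of $G(k)$ into finitely many strata according to the ranks $t_i$ of $g-1$ on the $U_i$. The map $G\to\GL(U_i)$ has finite fibers, so by Corollary \ref{loci} a stratum $Z$ satisfies $\dim Z\cdot\dim U_i\le2t_i\dim G$ for each $i$. Summing over $i$ gives $\dim Z=0$ or $\dim Z<\sum t_i$. Either way, $\dim Z$ is less than the rank of $g-1$ on $V$ for every $g\in Z$. So no element of $Z$ fixes a generic vector.

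For $p>0$, the same argument applies to the nonzero $x\in\g$ with $x^{p}=0$, and to those with $x^{p}=x$. Indeed, the kernel of $\g\to\End(U_i)$ is central and lies in the Lie algebra of a torus, so this map has finite fibers on each of the two sets. Every nonzero restricted subalgebra of $\g$ meets one of them.
\end{proof}

\begin{eg}\label{sharp}
The group $\mathrm{O}_2$ acting on $k^2$ has $\dim V=2\dim G$ and is not generically free. For a semisimple example, let $L$ be an irreducible $\SL_2$-module of dimension $a-2$; in characteristic $p$ take $a=p^e+2$. A generic vector in the $(\SO_a\times\SL_2)$-module $k^a\ot L$ is fixed by a copy of $\SO_2$, and $\dim V/\dim G\to2$ as $a\to\infty$. For Corollary \ref{reducible}, take $\SL_a$ acting on $a-2$ copies each of $k^a$ and its dual; a generic vector is fixed by a copy of $\SL_2$.
\end{eg}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
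\section{Nilpotent and toral elements}\label{crit.sec}

From now on $p>0$, $G$ is simple of rank $\ell$, and $V=L(\la)$ is faithful, so $m=\dim G$. We say that $(V,d)$ is \emph{free} if $\gb$ acts generically freely on $\Gr_d(V)$.

Let $Q$ be the root lattice. The algebra $\h$ is spanned by root elements together with the operators that act on each weight space $V_\mu$ by $c+\tau(\mu-\la)$, for $c\in k$ and $\tau\in\Hom(Q,k)$. If $\la=\la_0+p\la_1$ with $\la_0$ restricted, then Steinberg's tensor product theorem and this description give
\begin{equation}\label{tensor}
V=L(\la_0)\ot L(\la_1)^{[p]}\quad\text{and}\quad\h=\h_0\ot1,
\end{equation}
where $\h_0\subseteq\End(L(\la_0))$ is given by the same description. In particular $\la_0\neq0$.

Let $\gt$ be the Lie algebra of the simply connected cover of $G$. The map $\gt\to\h$ is bijective on nilpotent elements. There are finitely many nilpotent orbits, and each is stable under $k^\times$ \cite[2.8, 2.10]{Jantzen}. There are also finitely many classes of toral elements, since each meets the Lie algebra of a fixed maximal torus. Put
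\[
\cN:=\{y\in\h\mid y\ne0,\ y^p=0\}.
\]
The passage from toral to nilpotent elements in the next proof is modeled on \cite[\S4]{GG1}.

\begin{lem}\label{crit}
Let $d\le d'\le n/2$, and suppose that
\begin{equation}\label{key}
c_d(y)\ge\dim y^G\quad\text{for all $y\in\cN$.}
\end{equation}
If $(V,d')$ is not free, then there are a nonscalar toral $x\in\h$ and a $y\in\cN$ with
\[
c_d(x)\le\dim x^G=\dim y^G=c_d(y).
\]
In particular, if \eqref{key} is always strict, then $(V,d')$ is free.
\end{lem}

\begin{proof}
Put $X:=\Gr_{d'}(V)$. For generic $W\in X$, the restricted Lie algebra $\h_W$ is larger than $k$, so it contains an element of $\cN$ or a nonscalar toral element. By finiteness, one class $x^G$ of such elements meets $\h_W$ for generic $W$. Therefore $\codim X^x$ is at most the dimension of the image of $x^G$ in $\PP(\h)$. For nilpotent $x$ this dimension is $\dim x^G-1$, contradicting \eqref{key} and Lemma \ref{cd}(1),(2). So $x$ is toral, and $c_d(x)\le\codim X^x\le\dim x^G$.

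The closure $Y$ of $k^\times x^G$ is an irreducible cone of dimension $\dim x^G+1$. Choose a coefficient $f$ of the characteristic polynomial, of degree $j>0$, with $f(x)\ne0$. The matrix entries of each $y\in Y$ satisfy
\[
\bigl((y^p)_{ab}\bigr)^j=\bigl(f(y)/f(x)\bigr)^{p-1}(y_{ab})^j,
\]
because this holds on $k^\times x^G$. Hence $y^p=0$ on the hypersurface $f=0$ of $Y$. This hypersurface is a finite union of orbits, so it contains some $y\in\cN$ with $\dim y^G=\dim x^G$. Since $X$ is projective, semicontinuity of fiber dimension gives $\codim X^y\le\codim X^x$. Thus $c_d(y)\le\dim y^G$, and equality holds by \eqref{key}.
\end{proof}

Table \ref{ranks} records the verification of \eqref{key} for several small modules. An entry \en{D}{\sigma}{c} concerns those $y\in\cN$ for which $\dim y^G$ is at most $D$ and exceeds the previous value of $D$ in that row. It asserts that the initial terms of $(s_1(y),s_2(y),\ldots)$ are at least those of $\sigma$, and consequently that $c_d(y)\ge c$. The last $D$ in a row bounds the dimensions of all orbits in $\cN$. The values $\sigma$ are justified in Sections \ref{power.sec}--\ref{exc.sec}. The value $c$ is obtained by substituting $\sigma$ and \eqref{sj} into Lemma \ref{cd}(4). In the one row with $d=5$, we use $c_5\ge c_4$ for the first two entries, and \eqref{form} for the partition $(8,8)$ in the third.

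\begin{table}[htbp]
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc|>{\raggedright\arraybackslash}p{3.25in}}
$G$&$V$&$d$&entries \en{D}{\sigma}{c}\\ \hline\hline
$A_5$&$\wedge^2$&4&\en{10}{4}{16};\quad \en{18}{6}{21};\quad \en{26}{9}{28};\quad \en{30}{12}{36}\\
$A_5$&$\wedge^3$&3&\en{16}{6}{18};\quad \en{18}{8}{24};\quad \en{30}{12}{32}\\
$A_6$&$\wedge^3$&2&\en{12}{10}{20};\quad \en{24}{14}{28};\quad \en{32}{20}{38};\quad \en{42}{24}{46}\\
$A_7$&$\wedge^3$&2&\en{14}{15}{30};\quad \en{32}{22}{44};\quad \en{56}{30}{58}\\
$C_3$&$L(\omega_2)$&3&\en{6}{4}{12};\quad \en{12}{6}{15};\quad \en{18}{8}{20}\\
$C_3$, $p\ne2$&$L(\omega_3)$&2&\en{6}{5}{10};\quad \en{10}{6}{12};\quad \en{12}{8}{14};\quad \en{14}{(8,4)}{16};\quad \en{18}{11}{20}\\ \hline
$B_4$, $p\ne2$&spin&3&\en{12}{4}{12};\quad \en{16}{6}{18};\quad \en{20}{(8,2)}{22};\quad \en{22}{(8,4)}{24};\quad \en{24}{10}{26};\quad \en{28}{(10,7,4)}{29};\quad \en{32}{(12,10,8)}{34}\\
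$B_4$, $p=2$&spin&4&\en{12}{4}{16};\quad \en{20}{6}{22}\\
$B_5$, $p\ne2$&spin&2&\en{16}{8}{16};\quad \en{24}{12}{24};\quad \en{30}{(16,4)}{32};\quad \en{34}{(18,8)}{36};\quad \en{36}{20}{38};\quad \en{38}{(20,14)}{40};\quad \en{42}{23}{44};\quad \en{44}{24}{46};\quad \en{46}{(24,20)}{48};\quad \en{50}{28}{54}\\
$D_5$, $p\ne2$&half-spin&4&\en{14}{4}{16};\quad \en{20}{6}{22};\quad \en{26}{(8,2)}{28};\quad \en{28}{(8,4)}{30};\quad \en{30}{10}{32};\quad \en{34}{(10,7,4)}{36};\quad \en{36}{(12,8,4,1)}{37};\quad \en{40}{(12,10,8,6)}{42}\\
$D_5$, $p=2$&half-spin&5&\en{14}{4}{16};\quad \en{20}{6}{22};\quad \en{24}{8}{28}\\
$D_6$&half-spin&3&\en{18}{8}{24};\quad \en{30}{12}{36};\quad \en{40}{16}{44};\quad \en{48}{20}{56};\quad \en{60}{24}{66}\\
$D_7$&half-spin&2&\en{22}{16}{32};\quad \en{42}{24}{48};\quad \en{60}{32}{62};\quad \en{66}{40}{78};\quad \en{84}{48}{94}\\ \hline
$F_4$&$L(\omega_4)$&3&\en{16}{6}{18};\quad \en{22}{9}{27};\quad \en{30}{11}{32};\quad \en{40}{15}{41};\quad \en{42}{18}{48};\quad \en{48}{22}{60}\\
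$E_6$&$L(\omega_1)$&4&\en{22}{6}{24};\quad \en{32}{10}{40};\quad \en{42}{12}{45};\quad \en{50}{15}{52};\quad \en{52}{16}{56};\quad \en{60}{18}{62};\quad \en{70}{21}{72};\quad \en{72}{24}{84}\\
$E_7$&$L(\omega_7)$&3&\en{34}{12}{36};\quad \en{54}{20}{60};\quad \en{70}{24}{72};\quad \en{84}{30}{86};\quad \en{102}{36}{104};\quad \en{118}{42}{120};\quad \en{126}{48}{138}
\end{tabular}
\medskip
\caption{Verification of \eqref{key}. One has $c>D$ except in three entries, for $B_4$ and $B_5$ with $p\ne2$, where $c=D$.}\label{ranks}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples that are not generically free}\label{not.sec}

The following standard tangent space argument plays the role that Lemma 4.1 plays in \cite{GG2}.

\begin{lem}\label{tangent}
Let an algebraic group $K$ act on a smooth irreducible variety $X$, and let $S$ be a diagonalizable subgroup scheme of $K$ fixing a point $w$. Suppose that the image of $\Lie(K)\to T_wX$ contains all the nontrivial weight spaces of $S$. Then a generic point of $X$ is fixed by a conjugate of $S$.
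\end{lem}

\begin{proof}
The scheme $X^S$ is smooth, with tangent space $(T_wX)^S$ at $w$ \cite[A.8.10]{CGP}. So $K\times X^S\to X$ is smooth at $(1,w)$, hence dominant.
\end{proof}

\begin{eg}[tensor products]\label{tensor.eg}
For type $A_3$ and $\la=\omega_2+p^e\omega_1$, \eqref{tensor} shows that $\h$ contains $\mathfrak{so}_6$ acting on four copies of $k^6$. Four generic vectors are killed by a copy of $\mathfrak{so}_2$, as in \cite[\S10]{GG2}, so $(V,1)$ is not free.

For type $A_1$ and $\la=(1+p^e)\omega_1$, we have $\h=\mathfrak{gl}_2\ot1$. A generic plane in $k^2\ot k^2$ is spanned by two pure tensors $u_1\ot u_1'$ and $u_2\ot u_2'$. It is stable under the matrices that are diagonal in the basis $u_1,u_2$, so $(V,2)$ is not free.
\end{eg}

\begin{eg}[sums of weight spaces]\label{weights.eg}
A nonzero homomorphism $\tau\colon Q\to\Z/p$ defines a subgroup $S\cong\mu_p$ of a maximal torus of $\Gb$. Let $W$ be a sum of weight spaces for that torus. The root elements that do not stabilize $W$ have independent images in the tangent space $\Hom(W,V/W)$, because their weights are distinct. In each of the following cases, no root element $e_\alpha$ with $\tau(\alpha)\ne0$ stabilizes $W$, and the number $r$ of such roots equals the dimension of the nontrivial part of $\Hom(W,V/W)$. So $(V,\dim W)$ is not free, by Lemma \ref{tangent}.
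\begin{enumerate}
\item Type $A_2$, $p=3$, $V=\mathfrak{sl}_3/k$. Let $\tau$ be the height and $W=\langle e_{\alpha_1},e_{-\alpha_1}\rangle$. Here $r=6$.
\item Type $A_2$, $p=3$, $V=\Sym^2k^3$. Let $\tau$ be the height and $W=\langle e_1^2,e_2^2,e_3^2\rangle$. Here $r=6$.
\item Type $A_4$, $p=5$, $V=\wedge^2k^5$. Let $\tau$ be the height and $W=\langle e_i\wedge e_{i+1}\mid i\in\Z/5\rangle$. Here $r=20$.
\item Type $D_5$, $p=2$, $V$ half-spin. Let $\tau(\sum a_i\varepsilon_i)=a_1+a_2$, and let $W$ have the four weights with signs
\[
({+}{+}{+}{+}{+}),\quad({-}{-}{+}{+}{+}),\quad({+}{-}{-}{-}{-}),\quad({-}{+}{-}{-}{-}).
\]
Under $S$, $V$ splits as $8+8$ and $W$ as $2+2$. The $r=24$ roots are the $\pm\varepsilon_i\pm\varepsilon_j$ with $i\le2<j$. Each moves $W$, because all four pairs of signs occur in positions $i,j$, while the last three signs of a weight of $W$ agree.
\end{enumerate}
\end{eg}

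\begin{eg}[$A_5$ and $C_3$]\label{posdim.eg}
For the two entries of type $A_5$ in Table \ref{exceptions}, the generic stabilizer has positive dimension in every characteristic \cite[Table 1.4]{GL}.

For $\Sp_6$, view $\wedge^2k^6$ as the space of matrices $\left(\begin{smallmatrix}P&*\\ *&P^\top\end{smallmatrix}\right)$ with alternating off-diagonal blocks, under conjugation. Then $V=L(\omega_2)$ is the subspace $\tr P=0$, modulo the scalars it contains. Let $S$ be the center of the Levi subgroup $\GL_3$. Let $W$ be spanned by two block diagonal elements, with $P_1$ diagonal with distinct entries and $P_2$ the matrix of a 3-cycle. There are two nontrivial weight spaces in $\Hom(W,V/W)$, each of dimension 6. The symmetric $3$-by-$3$ matrices $Y$ in the upper corner of $\mathfrak{sp}_6$ map to one of them by $Y\mapsto(YP_i^\top-P_iY)_{i=1,2}$. This map is injective: vanishing for $i=1$ makes $Y$ diagonal, and then vanishing for $i=2$ makes it zero. The other weight space is handled by transposing. So $(V,2)$ is not free.
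\end{eg}

\begin{eg}[$B_4$ and $B_5$, $p=2$]\label{spin.eg}
Let $p=2$ and $(N,d)=(11,2)$ or $(9,3)$. The group $\Spin_N$ is the stabilizer in $G':=\Spin_{N+1}$ of a nonsingular vector in $M:=k^{N+1}$, and its spin module $V$ is a half-spin module for $G'$. We show that, for a dense set of pairs $(W,z)\in\Gr_d(V)\times M$, some homomorphism $\mu_4\to G'$ fixes $W$ and $z$ and does not act by scalars on $V$. Now $G'\times\Gm$ is transitive on nonsingular vectors, and a nontrivial quotient of $\mu_4$ has nonzero Lie algebra. So it will follow that $(V,d)$ is not free for $\Spin_N$.

The letters $A$ and $B$ denote 2-dimensional spaces. The group $\Spin_4=\SL(A)\times\SL(B)$ has natural module $A\ot B$, and Clifford multiplication $(A\ot B)\ot B\to A$ is contraction.

For $N=11$, write $M=\bigoplus_{i=1}^3A_i\ot B_i$. Then $V$ is the sum of $V':=B_1\ot B_2\ot B_3$ and the three spaces $A_i\ot A_j\ot B_l$ with $\{i,j,l\}=\{1,2,3\}$. For generic $W\in\Gr_2(V')$, the contraction $B_i\ot B_j\to\Hom(W,B_l)$ is bijective. Hence the summand $(A_i\ot B_i)\ot(A_j\ot B_j)$ of $\Lie(G')$ maps onto $\Hom(W,A_i\ot A_j\ot B_l)$, and $G'\cdot\Gr_2(V')$ is dense in $\Gr_2(V)$. Next apply Lemma \ref{tangent} to $\prod\SL(B_i)$ acting on $\Gr_2(V')$, with $S$ the diagonal $\mu_4$ and $w$ the span of the highest and lowest weight vectors. The nontrivial part of the tangent space is spanned by the images of the six root elements. So a generic $W\subset V'$ is fixed by a conjugate $S'$ of $S$, and also by $\prod\SL(A_i)$. If the three components of $z$ have rank 2, they identify $A_i$ with $B_i^*$, so $S'$ lifts to a subgroup of $\prod\SL(A_i)\times S'$ fixing $z$.

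For $N=9$, use $\Spin_6=\SL(E)$ to write
\[
M=(A\ot B)\oplus\wedge^2E,\qquad V=V'\oplus(A\ot\wedge^3E),\qquad V':=B\ot E.
\]
Take $B=\langle\xi,\eta\rangle$ and $E=\Sym^3B$, with basis $e_i=\xi^{3-i}\eta^i$. Let $W\subset V'$ be the kernel of multiplication; it is spanned by the $\xi\ot e_{i+1}+\eta\ot e_i$ for $i=0,1,2$. Its $\SL(E)$-orbit is dense in $\Gr_3(V')$, by Kronecker's normal form for pencils. We claim that the summand $A\ot B\ot\wedge^2E$ of $\Lie(G')$ maps bijectively to $\Hom(W,V/V')$. This means that the system
\[
\Bigl(\sum a_{jl}\,e_j\wedge e_l\Bigr)\wedge e_{i+1}=\Bigl(\sum b_{jl}\,e_j\wedge e_l\Bigr)\wedge e_i\qquad(i=0,1,2)
\]
has only the zero solution. It does, because it reads
\begin{gather*}
a_{01}=b_{01}=a_{03}=b_{03}=a_{23}=b_{23}=0,\\
b_{12}=a_{02}=b_{03},\quad a_{12}=b_{13}=a_{03},\quad b_{02}=a_{01},\quad a_{13}=b_{23}.
\end{gather*}
Thus $G'\cdot W$ is dense in $\Gr_3(V)$. The subspace $W$ is stable under $\SL(A)\times\SL_2$, where $\SL_2$ acts on both $B$ and $E$. The two root elements of $\SL_2$ send $e_0\wedge e_3$ to $e_0\wedge e_2$ and $e_1\wedge e_3$, and these span the part of $\wedge^2E$ on which $\mu_4\subset\SL_2$ acts nontrivially. By Lemma \ref{tangent}, a generic vector of $\wedge^2E$ is fixed by a conjugate of $\mu_4$. As before, we use $\SL(A)$ to fix the component of $z$ in $A\ot B$ as well.
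\end{eg}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example: symmetric and exterior powers}\label{power.sec}

In Sections \ref{power.sec}--\ref{exc.sec}, the range $d\le n/2$ is understood. For classical groups (with $p\ne2$ outside type $A$), we label $y\in\cN$ by its partition on the natural module $k^N$, omitting parts equal to 1. All parts are at most $p$. Orbit dimensions are given by the same formulas as in characteristic $0$ \cite[Ch.~3]{LS}, and closures by the dominance order \cite[3.10]{Hesselink}. In particular, the ranks $s_j$ do not decrease as the partition goes up.

In this section $G$ is a quotient of $\SL_N$ or $\Sp_N$. For $y\in\cN$, let $D:=\dim y^G$, let $\Delta$ be the dimension of its $\GL_N$-class, and let $N-2t$ be the number of its Jordan blocks of odd size on $k^N$. Then $1\le t\le N/2$ and the partition dominates $(2^t)$, so $\Delta\ge2t(N-t)$. For $p\ne2$, by \cite[\S6]{GG2},
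\begin{equation}\label{squares}
\text{$y$ has rank $\Delta/2+t$ on $\Sym^2k^N$ and rank $\Delta/2-t$ on $\wedge^2k^N$.}
\end{equation}
For $p=2$ the partition is $(2^t)$, and the rank on $\wedge^2k^N$ is $t(N-t-1)$, which is again $\Delta/2-t$.

\begin{prop}\label{sym}
Let $V=\Sym^2k^N$ for $\SL_N$, with $N\ge3$ and $p\ne2$. Then $(V,d)$ is free for $d\ge2$, unless $N=d=p=3$.
\end{prop}

\begin{proof}
We have $2s=D+2t$, and $n+s_2-2s$ is the number of Jordan blocks of size 1 on $V$. So \eqref{key} holds for $d=2$, and it is strict unless $t=1$ and there is no such block. That forces $N=3$ and $y$ regular. It also forces $p=3$, since otherwise the blocks on $V$ have sizes 5 and 1. By Lemma \ref{crit}, only $N=p=3$ and $d=2$ remains.

A generic pencil of conics has four reduced base points in general position. An element of $\mathfrak{gl}_3$ that stabilizes the pencil gives a vector field on $\PP^2$ vanishing at these points, so it is scalar.
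\end{proof}

\begin{prop}\label{wedge}
Let $V=\wedge^2k^N$ for $\SL_N$. Then $(V,d)$ is free if $N\ge7$ and $d\ge3$; if $N=6$ and $d\ge4$; if $N=5$ and $d=4$; and if $N=d=5$ and $p\ne5$.
\end{prop}

\begin{proof}
Here $s=D/2-t$. For $N\ge7$ we show $c_3(y)>D$, using Lemma \ref{cd}(4). First, $D\ge2t(N-t)>6t$, so $3s>D$. The second term is at least $\max\{3s,n+s\}-4$; if this is at most $D$, then $D\le6t+8$ and $n\le4t+8$. The third term is at least $\max\{3s,2n\}-6$; if this is at most $D$, then $D\le6t+12$ and $n\le3t+9\le4t+8$. But $n=\binom N2>4\lfloor N/2\rfloor+8$.

For $N=6$, the pairs $(D,s)$ are $(10,4)$, $(16,6)$, $(18,6)$, $(18,8)$, $(22,9)$, $(24,10)$, $(26,10)$, $(28,12)$, and $(30,12)$. This gives the first row of Table \ref{ranks}.

Let $N=5$. Since $\Gr_4(V)\cong\Gr_6(V^*)$, we may consider a generic subspace $W$ of dimension $6$ or $5$ in $\wedge^2k^5$. By Bertini's theorem and adjunction, $Z:=\PP(W)\cap\Gr_2(k^5)$ is a smooth del Pezzo surface of degree 5 or a smooth curve of genus one and degree 5, respectively. It spans $\PP(W)$. Each $x\in\h_W$ induces a vector field on $Z$, which we claim is zero. The surface is the blow-up of $\PP^2$ in four general points, so it has no nonzero vector fields. On the curve, a nonzero vector field has no zeros. It preserves the ideal sheaf of the hyperplane section given by an eigenvector of $x$ in $W^*$. All multiplicities of that divisor are then divisible by $p$, which forces $p=5$.

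So every point of $Z$ is an eigenline of $x$, and $x$ is scalar on $W$. By Corollary \ref{loci}, the elements of rank $r>0$ in $\h$ form a variety of dimension at most $5r-1$. The subspaces killed by one of them have codimension at least $r\dim W\ge5r$ in the Grassmannian. Hence no nonzero element of $\h$ kills a generic $W$, and $x$ is scalar on $V$.
\end{proof}

\begin{prop}\label{symp}
Let $V=L(\omega_2)$ for $\Sp_{2\ell}$. Then $(V,d)$ is free if $\ell\ge4$ and $d\ge2$, or if $\ell=3$ and $d\ge3$.
\end{prop}

\begin{proof}
Put $N=2\ell$. If $p\nmid\ell$, then $\wedge^2k^N=V\oplus k$; otherwise $V$ is a subquotient of dimension $\binom N2-2$. So $s=\Delta/2-t-\epsilon$ with $0\le\epsilon\le2$, and $\epsilon=0$ if $p\nmid\ell$. Also $\epsilon=0$ if $y$ is a sum of root elements for orthogonal long roots, since these kill the zero weight space of $\wedge^2k^N$ and preserve the sum of the other weight spaces.

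Let $\ell\ge4$ and $p\ne2$. Then $D=\Delta/2+t$, so
\[
c_2(y)-D\ge2s-2-D\ge t(N-t-3)-2-2\epsilon.
\]
For $t=1$, $y$ is a long root element and the right side is $N-6>0$. For $t\ge2$, the product $t(N-t-3)$ is at least 4 when $\ell=4$, in which case $\epsilon=0$, and at least 10 when $\ell\ge5$. So \eqref{key} is strict.

Let $p=2$. Then $y$ is determined by its image in $k^N$, a totally isotropic $t$-space, together with the nondegenerate symmetric form $\langle yu,u'\rangle$ on $k^N/\ker y$. Counting parameters gives $D\le t(N-t+1)$, and $D\le t(N-t)$ if the form is alternating. Suppose $\ell\ge4$. Then $n-2>\ell(\ell+1)\ge D$, so we need only show $2s>D$. If the form is not alternating, it is diagonalizable, so $\epsilon=0$ and $2s-D\ge t(N-t-3)>0$. If it is alternating, then $t$ is even and $2s-D\ge t(N-t-2)-4>0$.

For $\ell=3$ and any $p$, the partitions $(2)$, $(2^2)$, $(2^3)$ have $D\le6,10,12$ and $s=4,6,6$. All others have $s\ge8$ by \eqref{squares}. This gives the row of Table \ref{ranks}.
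\end{proof}

\begin{prop}\label{cubes}
For $\SL_6$ acting on $\wedge^3k^6$, $(V,d)$ is free for $d\ge3$. It is free for $d\ge2$ when $V$ is $\wedge^3k^7$ for $\SL_7$, $\wedge^3k^8$ for $\SL_8$, or $L(\omega_3)$ for $\Sp_6$ with $p\ne2$.
\end{prop}

\begin{proof}
We justify the corresponding rows of Table \ref{ranks}. Expanding $\wedge^3$ of a direct sum shows that the partitions $(2)$, $(2^2)$, $(3)$ have ranks $\binom{N-2}{2}$, $N^2-7N+14$, $(N-2)(N-3)$ on $\wedge^3k^N$, and that $(4)$ has rank 24 when $N=7$. If all parts are at most 2, then $D\le18,24,32$ for $N=6,7,8$. If $N=7$ and all parts are at most 3, then $D\le32$.

For $\Sp_6$, the restriction of $V$ to $\SL_2^3$ is the sum of the three natural modules and their tensor product. So $(2)$, $(2^2)$, $(2^3)$, with $D=6,10,12$, have $s=5,6,8$. The restriction to $\SL_3$ is $k^2\oplus\Sym^2k^3\oplus(\Sym^2k^3)^*$, so $(3^2)$, with $D=14$, has $s=8$ and $s_2\ge4$. The remaining partitions dominate $(4)$, which has $D=14$ and acts with blocks of sizes $5,5,4$.
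\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example: spin representations}\label{spin.sec}

\begin{prop}\label{spin}
Let $V$ be a spin or half-spin module for $\Spin_N$. For $N=9,10,11,12,13,14$, put $d_0=3,4,2,3,2,2$ respectively. Then $(V,d)$ is free for $d\ge d_0$, unless $p=2$, $N\le11$, and $d=d_0$.
\end{prop}

\begin{proof}
We first justify the six rows of Table \ref{ranks} for these modules. Suppose $p\ne2$. The restriction of $V$ to $\Spin_9$ is a sum of $n/16$ spin modules. On each of them the Jordan types are as follows.
\[
\begin{array}{c|ccccc}
\text{partition}&(2^2)&(2^4)&(3)&(3,2^2)&(3^2)\\ \hline
\text{type on $k^{16}$}&2^4,1^8&3,2^4,1^5&2^8&3^2,2^4,1^2&3^4,1^4
\end{array}
\]
\[
\begin{array}{c|ccccc}
\text{partition}&(3^3)&(4^2)&(5)&(7)&(9)\\ \hline
\text{type on $k^{16}$}&4^2,2^4&5,4^2,1^3&4^4&7^2,1^2&11,5
\end{array}
\]
For $p=3$, the entry for $(3^3)$ is $3^4,2^2$, which has the same $s_1$ and $s_2$. To obtain these, use that spinors for an orthogonal sum are tensor products. A pair of equal blocks $U\oplus U^*$ contributes the exterior algebra of $U$, and single blocks of sizes $3$, $5$, $7$, $9$ contribute the types $(2)$, $(4)$, $(7,1)$, $(11,5)$. In the same way, $(3^2,2^2)$ has $s=9n/16$, and $(4^2,3)$ has $s=23$ when $N=11$.

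The orbit dimensions for $N\le11$ are listed below, as subscripts.
\begin{itemize}
\item $N=9$: $(2^2)_{12}$, $(3)_{14}$, $(2^4)_{16}$, $(3,2^2)_{20}$, $(3^2)_{22}$, $(3^3)_{24}$, $(5)_{24}$, $(4^2)_{26}$, $(5,2^2)_{26}$, $(5,3)_{28}$, $(7)_{30}$, $(9)_{32}$.
\item $N=10$: $(2^2)_{14}$, $(3)_{16}$, $(2^4)_{20}$, $(3,2^2)_{24}$, $(3^2)_{26}$, $(3^2,2^2)_{28}$, $(5)_{28}$, $(3^3)_{30}$, $(4^2)_{32}$, $(5,2^2)_{32}$, $(5,3)_{34}$, $(5^2)_{36}$, $(7)_{36}$, $(7,3)_{38}$, $(9)_{40}$.
\item $N=11$: $(2^2)_{16}$, $(3)_{18}$, $(2^4)_{24}$, $(3,2^2)_{28}$, $(3,2^4)_{30}$, $(3^2)_{30}$, $(5)_{32}$, $(3^2,2^2)_{34}$, $(3^3)_{36}$, $(4^2)_{38}$, $(5,2^2)_{38}$, $(4^2,3)_{40}$, $(5,3)_{40}$, $(5,3^2)_{42}$, $(7)_{42}$, $(5^2)_{44}$, $(7,2^2)_{44}$, $(7,3)_{46}$, $(9)_{48}$, $(11)_{50}$.
\end{itemize}
For $N=12$, a partition with all parts at most $2$, $3$, $4$ has $\dim y^G\le30$, $44$, $48$. In the middle case $\dim y^G\le40$ unless the partition dominates $(3^3)$. For $N=14$ the three bounds are $42$, $60$, $66$. The entries of Table \ref{ranks} now follow by dominance.

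Suppose $p=2$. For odd $N$, regard $\Spin_N$ as a subgroup of $\Spin_{N+1}$. An element $y\in\cN$ is determined by its image in the orthogonal Lie algebra, which is a bivector in $\wedge^2k^N$. Let $U\subseteq k^N$ be its support, of even dimension $r$. As $y^2=0$, the bilinear form vanishes on $U$. Counting parameters gives $\dim y^G\le r(N-r)$, and $\dim y^G\le r(N-r-1)$ if the quadratic form also vanishes on $U$. In the latter case $y$ acts as the Clifford element $u_1u_2+\cdots+u_{r-1}u_r$ for a basis $u_i$ of $U$. So $s=n/4$ for $r=2$ and $s\ge3n/8$ for $r\ge4$. Otherwise, $y$ has the same expression with $u_2$ nonsingular and the other $u_i$ singular. Its orbit closure under the even spin group then contains $u_1u_2$, which has rank $n/2$, so $s=n/2$. This gives the entries of Table \ref{ranks} for $p=2$.

Now apply Lemma \ref{crit}. Equality in \eqref{key} can occur only for $p\ne2$, with $N=9$ and $\dim y^G=12$, or with $N=11$ and $\dim y^G\le24$. In type $B$, some short root is nonzero on a given nonscalar toral $x$. The weights of $V$ fall into pairs differing by that root, so $s(x)\ge n/2$. Hence $c_3(x)\ge20$ for $N=9$ and $c_2(x)\ge30$ for $N=11$, and the element $x$ of Lemma \ref{crit} cannot exist.

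The cases left are $N=13$, and $N=11$ with $p=2$ and $d\ge3$. They follow from the inclusion $\Spin_N\subset\Spin_{N+1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example: minimal modules for $F_4$, $E_6$, and $E_7$}\label{exc.sec}

\begin{prop}\label{exc}
Let $V$ be a faithful irreducible module of least dimension for type $F_4$, $E_6$, or $E_7$. Then $(V,d)$ is free for $d\ge3$, $4$, $3$ respectively.
\end{prop}

\begin{proof}
In all characteristics, the dimensions of the nilpotent orbits are given in \cite[Ch.~22]{LS}, and their Jordan blocks on the modules of dimension 26, 27, and 56 are given in \cite[Th.~1.1]{Stewart}. Keeping the orbits whose blocks have size at most $p$, and counting blocks, gives the last three rows of Table \ref{ranks}. For $F_4$ with $p=3$, where $n=25$, the rank on $V$ is at most one less than the rank on the 26-dimensional module, and a long root element still has rank 6. The table allows for this. Thus \eqref{key} is strict.
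\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Theorem \ref{MT} for lines}\label{lines.sec}

\begin{prop}\label{lines}
If $n>m$ and $V$ is not on the left side of Table \ref{exceptions}, then $(V,1)$ is free.
\end{prop}

The stabilizer of a line $kv$ in $\h$ is $k\oplus\h_v$, where $\h_v$ is the annihilator of $v$. We suppose that $\h_v\ne0$ for generic $v$ and derive a contradiction.

The center of $G$ is a group $\mu_b$ of scalars. Let $\nu\colon H\to\Gm$ be the character with kernel $G$ that sends a scalar $c$ to $c^b$. By \cite[Th.~A]{GG2} and \cite[Th.~B]{GG3}, $\g_v=0$. So $\mathrm{d}\nu$ is injective on $\h_v$, and $\h_v=kx$ for a nonscalar toral $x$ with $\mathrm{d}\nu(x)=1$. For $i\in\F_p$, let $V_i$ and $\h_i$ be the $i$-eigenspaces of $x$ and $\ad x$. We claim that
\begin{equation}\label{match}
\dim V_i=\dim\h_i\quad\text{for $i\ne0$;}
\end{equation}
this is a version of the observation behind the index criterion of \cite{AVE}. For $w\in V$ and $t\ne0$, the vector $xw$ lies in $\h(v+tw)$. As $\dim\h v$ is maximal, letting $t\to0$ gives $xV\subseteq\h v$. The map $y\mapsto yv$ intertwines $\ad x$ with $x$ and has kernel $kx\subseteq\h_0$. It is therefore an isomorphism $\h_i\to V_i$ for $i\ne0$.

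Put $\delta:=\dim x^G$, the number of roots that are nonzero on $x$. By \eqref{match}, $\rank x=\delta$. Since $\dim k^\times x^G=\delta+1$, Corollary \ref{loci} gives
\begin{equation}\label{delta}
n(\delta+2)\le2(m+1)\delta,\quad\text{and so}\quad n<2m.
\end{equation}
Also $\tr x=\tr\ad x=0$ by \eqref{match}. If $p\nmid n$, then $\h=\g\oplus k$ and $\g$ consists of the trace zero elements of $\h$, contradicting $\mathrm{d}\nu(x)=1$. Therefore $p\mid n$.

\subsection*{Weights that are not restricted}
Suppose $\la_1\ne0$ in \eqref{tensor}. If $\dim L(\la_1)\ge\dim L(\la_0)$, then no nonzero element of $\End(L(\la_0))\ot1$ kills a generic tensor. So $\dim L(\la_1)<\dim L(\la_0)$, and the product of these dimensions is less than $2m$. The smallest dimensions of nontrivial modules \cite{Luebeck} allow this only for type $A_3$ with dimensions 4 and 6. That case is in Table \ref{exceptions}.

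\subsection*{Weyl modules}
Suppose $\la$ is restricted and $V$ is the Weyl module, so that $V$ is the reduction of an irreducible module $V_\C$ for $G_\C$. It suffices to find a nonzero homogeneous $G$-invariant $f$ on $V$ of degree $jb$ with $p\nmid j$. For then $f(hv)=\nu(h)^jf(v)$ for $h\in H$, and differentiating along $x$ gives $jf(v)=0$, which is false for generic $v$.

An invariant on $V_\C$ yields one of the same degree on $V$, by reducing a primitive integral invariant modulo $p$. So suppose that all homogeneous invariants on $V_\C$ have degree divisible by $pb$. Polynomial invariants of a semisimple group separate generic orbits. Hence $\zeta u\in G_\C u$ for generic $u\in V_\C$ and $\zeta$ a primitive $pb$-th root of unity. It follows that $p$ divides the index of the stabilizer of $u$ in $G_\C$, viewed inside the stabilizer of $\C u$ in the adjoint group. By \cite[Table 1.1]{GL}, for $n>m$ this index is 1, except that it is 2 for $3\omega_1$ in types $A_1$ and $A_2$ and for $\wedge^3\C^9$, up to duality.

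As $\la$ is restricted, we are left with $p=2$ and $V=\wedge^3k^9$, where $b=3$. Let $f=\sum v_Iv_Jv_K$, summed over the unordered partitions of $\{1,\ldots,9\}$ into three triples. A transvection $v_{2ij}\mapsto v_{2ij}+tv_{1ij}$ changes $f$ by $t$ times a sum in which each monomial occurs twice. By symmetry $f$ is invariant under all elementary matrices, hence under $\SL_9$, and it has degree $b$.

\subsection*{The remaining modules}
By \cite{Luebeck}, up to graph automorphism there are six faithful restricted irreducible modules with $m<n<2m$ and $p\mid n$ that are not Weyl modules:
\[
\begin{array}{c|cccccc}
G&C_5&D_4&A_4&A_4&A_4&A_8\\ \hline
\la&\omega_3&\omega_1+\omega_4&2\omega_2&\omega_2+\omega_4&\omega_1+\omega_2&\omega_1+\omega_2\\
p&2&2&3&2&3&3\\
n&100&48&45&40&30&156
\end{array}
\]

In the first two cases $b=2$, and $\nu$ is the multiplier of a nondegenerate $G$-invariant bilinear form on $V$. Since $\mathrm{d}\nu(x)=1$, both $V_0$ and $V_1$ are totally isotropic. So $\delta=n/2$, which is the number of roots. But for $p=2$, one of any three roots $\alpha$, $\beta$, $\alpha+\beta$ vanishes on $x$.

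In the other cases $G$ has type $A_{N-1}$. Modulo scalars, $x$ corresponds to a nonscalar diagonal matrix with entries $x_1,\ldots,x_N\in\F_p$. For $N=5$ we have $\delta\le16$, so \eqref{delta} excludes $n=45$. Let $\zeta\in\C$ be a primitive $p$-th root of unity, put $\theta:=\sum\zeta^{x_j}$, and let $\chi$ be the value of the formal character of $V$ at $(\zeta^{x_1},\ldots,\zeta^{x_N})$. Then \eqref{match} gives
\begin{equation}\label{char}
|\chi|=n-N^2+|\theta|^2.
\end{equation}

For $n=40$, the character is that of $\wedge^2k^5\ot(k^5)^*$ minus twice that of $k^5$. So $\chi=\theta(\theta^2-9)/2$ with $\theta^2\in\{1,9\}$. Then $|\chi|\le4$, contradicting \eqref{char}.

In the last two cases $V=\Sym^3k^N/(k^N)^{[3]}$, so
\[
6\chi=\theta^3+3|\theta|^2-4N,\qquad|\theta|^2=N^2-3\delta/2.
\]
For $N=5$, $|\theta|^2$ is $1$, $4$, $7$, or $13$, and $|\chi|$ is at most $3$, $3$, $4$, or $11$ respectively. For $N=9$, \eqref{delta} gives $\delta\ge52$, so $|\theta|^2\le3$ and $|\chi|<7$. Each of these contradicts \eqref{char}, which proves Proposition \ref{lines}.\qed

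%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completing the proof of Theorem \ref{MT}}\label{final.sec}

If $(V,d)$ is free, then $\gb$ embeds in a tangent space of $\Gr_d(V)$, so $d(n-d)\ge m$. The entries of Table \ref{exceptions} are not free. For the last five on the left, $\g_v\ne0$ by \cite[Th.~A]{GG2}; the others are Examples \ref{tensor.eg}--\ref{spin.eg}.

Conversely, suppose that $d(n-d)\ge m$ and that $(G,V,d,p)$ is not in the table. By Proposition \ref{lines} we may assume $d\ge2$, so $n\ge4$.

\subsection*{Large modules and adjoint modules}
Suppose that $n>m$, or that $\la$ is the highest root. In the second case $p$ is not special, because $V$ is faithful, and $V$ is $\gt$ modulo its center. In both cases the image $\fa$ of $\gt$ in $\End(V)$ contains $\cN$ and has dimension at most $n$. Corollary \ref{loci} therefore gives
\begin{equation}\label{half}
\dim y^G<2s(y)\quad\text{for all $y\in\cN$.}
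\end{equation}
Also $\dim y^G\le m-\ell$. So if $n-2>m-\ell$, then \eqref{key} holds strictly for $d=2$, and Lemma \ref{crit} applies.

Suppose $n-2=m-\ell$. Then \eqref{key} still holds for $d=2$, and by Lemma \ref{crit} it suffices to show that $c_2(x)>n-2$ for every toral $x$ on which no root vanishes. If $n>m$, then $G$ has type $A_1$ and $n=4$. As we are outside Table \ref{exceptions}, $V=\Sym^3k^2$ with $p\ge5$, and $x$ has four distinct eigenvalues. If $V$ is adjoint, then $\ell\ge2$, so the existence of $x$ forces $p\ne2$. The eigenvalue $0$ of $\ad x$ on $V$ then has multiplicity 2, and the others come in pairs $\pm c$ with equal multiplicities. In both cases $s(x)>n/2$ and $s_2(x)>0$, so $c_2(x)>n-2$.

If $n-2<m-\ell$, then $G$ has type $A_2$, $p=3$, $n=7$, and $d=3$. Here $\dim y^G$ is 4 or 6, and $c_3(y)\ge\min\{3s,s+3,8\}>\dim y^G$ by \eqref{half}.

\subsection*{Small modules}
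The other faithful irreducible modules with $n\le m$ are listed in \cite{Luebeck}; see also \cite[Tables 1.2, 1.3]{GL}. For the natural modules of the classical groups, the spin module of $B_3$, and the minimal module of $G_2$, we have $n^2/4<m$, so no $d$ qualifies. The rest are as follows, up to graph automorphism, with the least $d$ for which $d(n-d)\ge m$.
\[
\begin{array}{llll}
G&V&\text{least $d$}&\text{Proposition}\\ \hline
A_\ell\ (\ell\ge2)&\Sym^2&2&\ref{sym}\\
A_4,\ A_\ell\ (\ell\ge5)&\wedge^2&4,\ 3&\ref{wedge}\\
C_\ell\ (\ell\ge3)&L(\omega_2)&2&\ref{symp}\\
A_5,\ A_6,\ A_7,\ C_3\ (p\ne2)&L(\omega_3)&2&\ref{cubes}\\
B_4,\ B_5,\ B_6&\text{spin}&3,\ 2,\ 2&\ref{spin}\\
D_5,\ D_6,\ D_7&\text{half-spin}&4,\ 3,\ 2&\ref{spin}\\
F_4,\ E_6,\ E_7&\text{minimal}&3,\ 4,\ 3&\ref{exc}
\end{array}
\]
In each row, the cited proposition shows that $(V,d)$ is free from that value of $d$ on, apart from the entries of Table \ref{exceptions}. This proves Theorem \ref{MT}.\qed

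\begin{thebibliography}{BdGG}

\bibitem[AP]{AP} E.~M. Andreev and V.~L. Popov, \emph{Stationary subgroups of points of general position in the representation space of a semisimple Lie group}, Funct. Anal. Appl. \textbf{5} (1971), 265--271.

\bibitem[AVE]{AVE} E.~M. Andreev, E.~B. Vinberg, and A.~G. Elashvili, \emph{Orbits of greatest dimension in semi-simple linear Lie groups}, Funct. Anal. Appl. \textbf{1} (1967), 257--261.

\bibitem[BdGG]{BdGG} M. Borovoi, W.~A. de Graaf, and R.~M. Guralnick, \emph{Constructing a complex Lie algebra isomorphic to its complex conjugate but not definable over reals}, arXiv:2607.19513.

\bibitem[BGG]{BGG} T.~C. Burness, S. Gerhardt, and R.~M. Guralnick, \emph{Topological generation of simple algebraic groups}, arXiv:2108.06592.

\bibitem[CGP]{CGP} B. Conrad, O. Gabber, and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

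\bibitem[El]{El} A.~G. Elashvili, \emph{Stationary subalgebras of points of general position for irreducible linear Lie groups}, Funct. Anal. Appl. \textbf{6} (1972), 139--148.

\bibitem[GG1]{GG1} S. Garibaldi and R.~M. Guralnick, \emph{Generically free representations I: large representations}, arXiv:1711.05502.

\bibitem[GG2]{GG2} S. Garibaldi and R.~M. Guralnick, \emph{Generically free representations II: irreducible representations}, arXiv:1711.06400.

\bibitem[GG3]{GG3} S. Garibaldi and R.~M. Guralnick, \emph{Generically free representations III: extremely bad characteristic}, arXiv:1801.06915.

\bibitem[GL]{GL} R.~M. Guralnick and R. Lawther, \emph{Generic stabilizers in actions of simple algebraic groups}, Mem. Amer. Math. Soc. (2024), arXiv:1904.13375.

\bibitem[He]{Hesselink} W.~H. Hesselink, \emph{Singularities in the nilpotent scheme of a classical group}, Trans. Amer. Math. Soc. \textbf{222} (1976), 1--32.

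\bibitem[Ja]{Jantzen} J.~C. Jantzen, \emph{Nilpotent orbits in representation theory}, Lie theory, Progr. Math., vol. 228, Birkh\"auser, 2004, pp. 1--211.

\bibitem[Ke]{Kempf} G.~R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem[LS]{LS} M.~W. Liebeck and G.~M. Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, Math. Surveys Monogr., vol. 180, Amer. Math. Soc., 2012.

\bibitem[L\"u]{Luebeck} F. L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. \textbf{4} (2001), 135--169.

\bibitem[Po]{Popov} A.~M. Popov, \emph{Finite isotropy subgroups in general position of irreducible semisimple linear Lie groups}, Trudy Moskov. Mat. Obshch. \textbf{50} (1987), 209--248.

\bibitem[St]{Stewart} D.~I. Stewart, \emph{On the minimal modules for exceptional Lie algebras: Jordan blocks and stabilizers}, LMS J. Comput. Math. \textbf{19} (2016), 235--258.

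\end{thebibliography}

\end{document}
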